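# One period suffices: a short proof of Kwon's theorem on μ-invariants of Bianchi modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that, for a positive proportion of ordinary primes, some branch of the $p$-adic $L$-function of a rational Bianchi eigenform has $\mu$-invariant zero. His proof passes through an analytic theorem on the generation of homology by modular symbols. We give a one-page proof that uses a single nonzero period instead. It removes three hypotheses and an auxiliary twist, and it shows that the branch is a unit. We also give a short, independent proof of the generation theorem.

## 1. Introduction

Let $F$ be an imaginary quadratic field and $f$ a normalized cuspidal Bianchi Hecke eigenform of weight $(2,2)$ over $F$. For an ordinary prime $\mathfrak p\mid p$ and a finite-order Hecke character $\phi$ of $\mathfrak p$-power conductor, Kwon [K1] defines an integral $p$-adic $L$-function $L_{\mathfrak p}(s,f,\phi)$. Let $\omega$ be the Teichmüller character. The main result of [K1], which extends work of Kim and Sun [KS] over $\mathbb Q$, is the following step towards Greenberg's conjecture $\mu=0$.

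**Kwon's theorem** ([K1, Theorem C = Theorem 9.3]). *Suppose that $f$ has trivial central character and rational eigenvalues, is neither CM nor a base change, and satisfies a non-Eisenstein condition. Then for a positive proportion of ordinary primes $\mathfrak p$ one has $\mu(L_{\mathfrak p}(s,f\otimes\psi,\phi\omega^j))=0$ for some class group character $\psi$ and some $0\le j<p-1$.*

The only earlier proof I know is Kwon's. It first shows that modular symbols with denominator $\mathfrak l^n$, $n\ge22$, span the rational homology [K1, Theorem A]. That step uses an approximate functional equation, Kloosterman sums, lattice point counts and a bound towards the Ramanujan conjecture. The proof then transfers this to stabilized symbols modulo $p$, compares several periods, and finds ordinary primes using a large image theorem and Serre's density estimates. The recent paper [K2] follows the same homological strategy for a related problem.

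We prove the following stronger statement without those steps.

**Theorem 1.** *Suppose that $f$ has trivial central character and rational eigenvalues. There is a set of ordinary primes $\mathfrak p$, of positive natural density among all primes of $F$, with the following property. For every $\phi$ there is $0\le j<p-1$ such that $L_{\mathfrak p}(0,f,\phi\omega^j)$ is a $p$-adic unit. In particular, the $\mu$- and $\lambda$-invariants of $L_{\mathfrak p}(s,f,\phi\omega^j)$ both vanish.*

Thus one can take $\psi=1$, which was left open in [K1, §1.7]. The non-CM, non-base-change and non-Eisenstein hypotheses are unnecessary. As in [K1], the branch $j$ is not prescribed.

The new observation is that one cycle is enough. A fixed nonzero period of $f$ reappears, for every $\mathfrak p$ in an arithmetic progression, as a unit multiple of the difference between the measures of two residue classes modulo $\mathfrak p$.

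Two devices are borrowed. Moving the denominator of a modular symbol in an arithmetic progression is classical; see Stevens [S], Namikawa [N] and [K1, Theorem 6.6]. Finding ordinary primes among those that split in a residual representation follows an idea used by Ogus [O].

Section 2 contains definitions and standard facts, and Section 3 is the whole proof of Theorem 1. Section 4, which is not needed for Theorem 1, reproves [K1, Theorem A] with $n\ge2$ in place of $n\ge22$.

## 2. Definitions and standard facts

Let $\mathcal O$ be the ring of integers of $F$, $\mathfrak d=(\delta)$ its different, and $\mathfrak N$ the level. As in [K1], choose ideal class representatives $\mathfrak a_1=\mathcal O,\mathfrak a_2,\dots,\mathfrak a_h$ with each $\mathfrak a_i^{-1}$ integral and prime to $\mathfrak N$. Put
$$
\Gamma^i=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(F):\ a,d\in1+\mathfrak N,\ b\in\mathfrak a_i,\ c\in\mathfrak N\mathfrak a_i^{-1}\right\}.
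$$
Call an integer $N\ge4$ *admissible* if it lies in every $\mathfrak N\mathfrak a_i^{-1}$. Then every $\Gamma^i$ contains
$$
\Gamma_N=\{\gamma\in \mathrm{SL}_2(\mathcal O):\ \text{the bottom row of }\gamma\text{ is}\equiv(0,1)\bmod N\}.
$$

Let $\mathcal H=\{(z,t)\in\mathbb C\times\mathbb R_{>0}\}$ be hyperbolic 3-space, and put $e(z)=\exp(2\pi\sqrt{-1}(z+\bar z))$. For a congruence subgroup $\Gamma\subset\mathrm{SL}_2(F)$, let $X_\Gamma=\Gamma\backslash(\mathcal H\cup\mathbb P^1(F))$. Let $V(\Gamma)$ be the space of $\Gamma$-invariant cuspidal harmonic 1-forms on $\mathcal H$. For $r,s\in\mathbb P^1(F)$, the modular symbol $\{r,s\}\in H_1(X_\Gamma,\text{cusps};\mathbb Z)$ is the class of a path from $r$ to $s$.

Besides class field theory and Chebotarev's theorem, the proof of Theorem 1 uses four standard facts. The first three are part of the construction of $L_{\mathfrak p}$.

**(F1) Eichler–Shimura–Harder** [Ha; Hi, §§2–3]. Integration identifies $V(\Gamma)$ with the finite-dimensional space $\mathrm{Hom}(H_1(X_\Gamma,\mathbb Z),\mathbb C)$. In particular, a nonzero $\eta\in V(\Gamma)$ has $\int_0^{\gamma0}\eta\neq0$ for some $\gamma\in\Gamma$.

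**(F2) Fourier expansion** [Hi, Theorem 6.1]. The form $f$ gives forms $\eta_i\in V(\Gamma^i)$. The $dt$-component of $\eta_i$ is a nonzero constant times
$$
\sum_{\xi\in F^\times}a_f(\xi\mathfrak a_i\mathfrak d)\,tK_0(4\pi|\xi|t)\,e(\xi z).
$$
Here $a_f(\mathcal O)=1$, $a_f(\mathfrak p)$ is the eigenvalue of $T_{\mathfrak p}$, and $a_f$ vanishes on non-integral ideals.

**(F3) Algebraicity** [Ku; Hi, §8]. There is $\Omega\in\mathbb C^\times$ such that $\Omega^{-1}\int_r^s\eta_i$ is an algebraic integer for all $i$ and all $r,s\in\mathbb P^1(F)$.

**(F4) Galois representations** [T; BH; HLTT, Theorem A]. If $f$ has trivial central character, there is a continuous $\rho:\mathrm{Gal}(\overline F/F)\to\mathrm{GL}_2(\overline{\mathbb Q}_5)$ with the following property. At all but finitely many $\mathfrak p$, it is unramified and Frobenius has characteristic polynomial $X^2-a_f(\mathfrak p)X+\mathrm{Nm}\,\mathfrak p$.

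**The $p$-adic $L$-function.** We recall the definition from [K1, §§7.1, 8.1]. We need it only for principal primes $\mathfrak p=(\varpi)$ of prime norm $p\nmid 2N$. Fix an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. The prime $\mathfrak p$ is *ordinary* if $a_f(\mathfrak p)$ is a $p$-adic unit. In that case let $\alpha$ be the unit root of $X^2-a_f(\mathfrak p)X+\chi(\mathfrak p)p$, where $\chi$ is the central character.

The canonical period $\Omega_p$ scales $(\eta_i)_i$ to a primitive $p$-integral class in compactly supported cohomology. This means that all the numbers $\Omega_p^{-1}\int_r^s\eta_i$ are $p$-integral and at least one is a unit. It determines $\Omega_p$ up to a unit. Put $\Phi_p(r)=\Omega_p^{-1}\sum_i\int_\infty^r\eta_i$. By the Hecke relation at $\mathfrak p$, the formula
$$
\nu_f(x+\mathfrak p^m)=\alpha^{-m}\Phi_p(-x/\varpi^m)-\chi(\mathfrak p)\alpha^{-m-1}\Phi_p(-x/\varpi^{m-1})\qquad(x\in\mathcal O,\ m\ge1)
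\tag{1}
$$
defines a $p$-integral measure on $\mathcal O_{\mathfrak p}=\mathbb Z_p$. For a finite-order character $\phi$ of $\mathbb Z_p^\times$, such as the restriction of a finite-order Hecke character, set
$$
L_{\mathfrak p}(s,f,\phi)=\int_{\mathbb Z_p^\times}\langle x\rangle^{-s}\phi(x)\,d\nu_f(x),\qquad \langle x\rangle=x/\omega(x).
$$
Its Iwasawa power series has integral coefficients and constant term $L_{\mathfrak p}(0,f,\phi)$. If this value is a unit, then $\mu=\lambda=0$.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $\Gamma\supset\Gamma_N$. Then $\{\infty,1\}=\{\infty,0\}$. If $b,d,d'\in\mathcal O$ are nonzero and $d'\equiv d\pmod{Nb}$, then $\{\infty,b/d'\}=\{\infty,b/d\}$.*

*Proof.* If $g\in\Gamma$ fixes a cusp $s$, then $\{\infty,gr\}=\{\infty,s\}+\{gs,gr\}=\{\infty,r\}$. Apply this to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and to $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c=(d'-d)/b$. ∎

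The next proposition allows any central character and any coefficient field.

**Proposition 3.** *Let $N$ be admissible. There are nonzero coprime $b,d\in\mathcal O$, with $d\equiv1\pmod N$, such that the property in Theorem 1 holds for all but finitely many ordinary primes $\mathfrak p=(\varpi)$ of prime norm with $\varpi\equiv d\pmod{Nb}$.*

*Proof.* **A nonzero period.** Let $\eta=\sum_i\eta_i\in V(\Gamma_N)$. In (F2), the coefficient of $\eta_i$ at $\xi=1/\delta$ is $a_f(\mathfrak a_i)$. It equals $1$ for $i=1$. It equals $0$ for $i>1$, since $\mathfrak a_i$ is then not integral. Hence $\eta\ne0$.

Put $\Phi(r)=\Omega^{-1}\int_\infty^r\eta$. By (F1) and (F3) there is $\left(\begin{smallmatrix}*&b\\ *&d\end{smallmatrix}\right)\in\Gamma_N$ such that
$$
D=\Phi(b/d)-\Phi(0)
$$
is a nonzero algebraic integer. In particular $b\ne0$. Discard the finitely many $p$ that divide $2N$ or the norm of $D$. Now $D$ is a $p$-adic unit, and hence so is one of its summands $\Omega^{-1}\int_0^{b/d}\eta_i$. We may therefore take $\Omega_p=\Omega$ and $\Phi_p=\Phi$.

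**The measure is nonzero modulo $p$.** We have $\varpi\equiv d\pmod{Nb}$ and $\varpi\equiv1\pmod N$. Lemma 2 gives
$$
\Phi(b/\varpi)=\Phi(b/d),\qquad \Phi(1/\varpi)=\Phi(1)=\Phi(0).
$$
For $m=1$ the last term of (1) does not depend on $x$, because $\Phi$ is invariant under translation by $\mathcal O$. Therefore
$$
\nu_f(-b+\mathfrak p)-\nu_f(-1+\mathfrak p)=D/\alpha,
$$
which is a unit. Moreover $\varpi$ is coprime to $b$, because $d$ is. So the function $x\mapsto\nu_f(x+\mathfrak p)$ on $\mathbb F_p^\times$ is nonzero modulo the maximal ideal $\mathfrak m$ of $\overline{\mathbb Z}_p$.

**Choice of the branch.** Roots of unity of $p$-power order are $\equiv1\pmod{\mathfrak m}$, so $\phi\equiv\omega^k\pmod{\mathfrak m}$ for some $k$. Hence
$$
L_{\mathfrak p}(0,f,\phi\omega^j)\equiv\sum_{x\in\mathbb F_p^\times}x^{j+k}\,\nu_f(x+\mathfrak p)\pmod{\mathfrak m}.
$$
The Vandermonde matrix $(x^{j+k})$, indexed by $0\le j<p-1$ and $x\in\mathbb F_p^\times$, is invertible. So one of these sums is nonzero. ∎

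**Proposition 4.** *Suppose that $f$ has trivial central character and rational eigenvalues. There is an admissible $N$ with the following property. For all nonzero coprime $b,d\in\mathcal O$ with $d\equiv1\pmod N$, the primes $(\varpi)$ with $\varpi\equiv d\pmod{Nb}$ include a positive-density set of ordinary primes of prime norm.*

*Proof.* Let $K/F$ be the finite Galois extension cut out by a reduction of $\rho$ to characteristic $5$. Choose an admissible $N$ divisible by the conductor of the maximal abelian subextension of $K/F$.

Let $H$ be the ray class field modulo $Nb$. Since $d\equiv1\pmod N$, the Artin symbol of $(d)$ in $\mathrm{Gal}(H/F)$ is trivial on the abelian extension $K\cap H$. It therefore extends to an element of $\mathrm{Gal}(KH/F)$ that is trivial on $K$. By Chebotarev's theorem, a positive density of primes $\mathfrak p$ both split completely in $K$ and have a generator $\varpi\equiv d\pmod{Nb}$.

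After removing a set of density zero, we may assume that $\mathfrak p$ has prime norm $p\nmid N$ and satisfies (F4). Then the rational integer $a_f(\mathfrak p)$ satisfies
$$
X^2-a_f(\mathfrak p)X+p\equiv(X-1)^2\pmod5.
$$
So $a_f(\mathfrak p)\equiv2$ and $p\equiv1\pmod5$.

The adelic cusp form $f$ is bounded, and $T_{\mathfrak p}f$ is a sum of $p+1$ translates of it. Thus $|a_f(\mathfrak p)|\le p+1$. If $p$ divided $a_f(\mathfrak p)$, we would have $a_f(\mathfrak p)\in\{0,\pm p\}$, and none of these is $2$ modulo $5$. So $\mathfrak p$ is ordinary. ∎

Take $N$ from Proposition 4 and then $b,d$ from Proposition 3. This proves Theorem 1. ∎

**Remark.** By (F2), $\Phi(\varepsilon r)=\Phi(r)$ for $\varepsilon\in\mathcal O^\times$, so $\nu_f$ is $\mathcal O^\times$-invariant. The character $\phi\omega^j$ found above has nonzero integral, so it is trivial on $\mathcal O^\times$. It is therefore the restriction of a finite-order Hecke character.

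## 4. The generation theorem

Let $X=\coprod_iX_{\Gamma^i}$ and fix an admissible $N$. For a prime $\mathfrak l\nmid N$, define as in [K1]
$$
M_{n,\mathfrak l}=\bigoplus_i\Big(\big\langle\{\infty,r\}:r\in\mathfrak l^{-n}\smallsetminus\mathfrak l^{1-n}\big\rangle\cap H_1(X_{\Gamma^i},\mathbb Z)\Big).
$$
For $n\ge22$, the following result contains [K1, Theorem A].

**Theorem 5.**

(a) *There is a constant $C$ such that $M_{n,\mathfrak l}$ has finite index in $H_1(X,\mathbb Z)$ whenever $n\ge2$ and $\mathrm{Nm}\,\mathfrak l>C$.*

(b) *For each $n\ge2$ there are an integer $I\geq 1$ and an arithmetic progression, containing infinitely many primes, such that the index of $M_{n,\mathfrak p}$ divides $I$ for every prime $\mathfrak p$ in it. So $M_{n,\mathfrak p}\otimes k=H_1(X,k)$ for every field $k$ in which $I\ne0$.*

For (a) we keep the idea of [LR; KS; K1] of recovering Fourier coefficients from averages of symbols. Cutting each path at one point replaces the functional equation and the contour integrals. Averaging over all units makes the exponential sums elementary.

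### Two estimates

Let $\eta$ be a cuspidal harmonic 1-form for any congruence subgroup. Its primitive $u(P)=\int_\infty^P\eta$ has the Fourier expansion
$$
u(z,t)=\sum_{\xi\ne0}c_\xi\,\kappa(|\xi|t)\,e(\xi z),\qquad\kappa(t)=4\pi tK_1(4\pi t).
$$
Here $\xi$ runs over a fractional ideal, which is $\mathfrak d^{-1}$ if $\eta\in V(\Gamma_N)$. The function $\kappa$ decreases from $\kappa(0^+)=1$ and decays exponentially.

The form $\eta$ comes from finitely many vectors in cuspidal automorphic representations of $\mathrm{GL}_2(\mathbb A_F)$. The exponent $7/64$ towards the Ramanujan conjecture [BB, Theorem 1], which is also the exponent used in [K1], therefore gives
$$
c_\xi\ll_{\eta,\epsilon}|\xi|^{-1+7/32+\epsilon},\qquad\text{and so}\qquad c_\xi\ll_\eta|\xi|^{-3/4}.
\tag{2}
$$

Distinct points of a fractional ideal $\mathfrak c$ are at least $(\mathrm{Nm}\,\mathfrak c)^{1/2}$ apart. So for every $R>0$, at most $9R^2/\mathrm{Nm}\,\mathfrak c$ nonzero points have $|\xi|\le R$. Partial summation gives, for all $t>0$,
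$$
\sum_{0\ne\xi\in\mathfrak c}|\xi|^{-3/4}\kappa(|\xi|t)\ll \frac{t^{-5/4}}{\mathrm{Nm}\,\mathfrak c}.
\tag{3}
$$

### Proof of (a)

Let $\eta\in V(\Gamma_N)$, $\mathfrak l\nmid2N$, $\ell=\mathrm{Nm}\,\mathfrak l$ and $Q=\ell^n$. Implied constants do not depend on $\mathfrak l$ or $n$.

**Cutting the path.** Choose $\mathfrak b$ among the $\mathfrak a_i^{-1}$ so that $\mathfrak b\mathfrak l^n=(q)$ is principal. Then $N\in\mathfrak b$ and $|q|^2\asymp Q$. Represent each class of $(\mathcal O/\mathfrak l^n)^\times$ by some $a\in N\mathcal O$, and its inverse by some $a^*\in N\mathcal O$. Then $a/q\in\mathfrak l^{-n}\smallsetminus\mathfrak l^{1-n}$. Put
$$
\sigma_a=\begin{pmatrix}a&(aa^*-1)/q\\q&a^*\end{pmatrix}\in\mathrm{SL}_2(F).
$$
Its first column has entries in $\mathfrak b$, and its second has entries in $\mathfrak b^{-1}$. Any two such matrices of determinant one differ on the left by an element of $\mathrm{SL}_2(\mathcal O)$. So only finitely many cosets $\Gamma_N\sigma_a$ occur as $\mathfrak l,n,a$ vary.

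For fixed $q$, the bottom row of $\sigma_a\sigma_{a_1}^{-1}$ is
$$
\big(q(a_1^*-a^*),\ 1+a_1(a^*-a_1^*)\big)\equiv(0,1)\pmod N,
$$
so only one coset occurs. Thus the cusps $a/q=\sigma_a\infty$ are all $\Gamma_N$-equivalent. Also, the primitive $v=u\circ\sigma_a-u(a/q)$ of $\sigma_a^*\eta$ does not depend on $a$ or $a^*$, and it belongs to a fixed finite set of functions. Since $\sigma_a$ maps $(-a^*/q,\,1/(|q|^2t))$ to $(a/q,t)$, we have
$$
u(a/q)=u\Big(\frac aq,\,t\Big)-v\Big(-\frac{a^*}q,\ \frac1{|q|^2t}\Big).
\tag{4}
$$

Replacing $a^*$ by $a^*+y$, with $y\in N\mathfrak l^n$, multiplies $\sigma_a$ on the right by $\left(\begin{smallmatrix}1&y/q\\0&1\end{smallmatrix}\right)$. So $v$, like $u$, is periodic under $N\mathfrak l^n/q=N\mathfrak b^{-1}$. Each frequency $\xi$ of $u$ or $v$ therefore defines a character $x\mapsto e(\xi x/q)$ of $N\mathcal O/N\mathfrak l^n=\mathcal O/\mathfrak l^n$.

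**Averaging.** Write $\mathbb E$ for the average over $a\in(\mathcal O/\mathfrak l^n)^\times$. We claim that for each fixed nonzero $\beta\in\mathfrak d^{-1}$,
$$
A_\beta(\eta):=\mathbb E\,e(-\beta a/q)\,u(a/q)\longrightarrow c_\beta\qquad(\ell\to\infty),
\tag{5}
$$
uniformly in $n\ge2$.

Consider the first term of (4). For $\xi\in\mathfrak d^{-1}$, orthogonality gives
$$
\mathbb E\,e\big((\xi-\beta)a/q\big)=
\begin{cases}
1&\text{if }\xi-\beta\in\mathfrak l^n\mathfrak d^{-1},\\
-1/(\ell-1)&\text{if }\xi-\beta\in\mathfrak l^{n-1}\mathfrak d^{-1}\smallsetminus\mathfrak l^n\mathfrak d^{-1},\\
0&\text{otherwise.}
\end{cases}
\tag{6}
$$
For large $\ell$, each surviving $\xi\ne\beta$ has $|\xi|\ge|\xi-\beta|/2$. By (2) and (3), the first term contributes $c_\beta\kappa(|\beta|t)+O(t^{-5/4}Q^{-1})$.

Now consider the second term. For large $\ell$, the character $\theta(x)=e(-\beta x/q)$ of $\mathcal O/\mathfrak l^n$ is primitive. So each Fourier coefficient of $v$ is multiplied by an average $\mathbb E\,\theta(a+ca^{-1})$, with $c\in\mathcal O/\mathfrak l^n$.

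Put $m=\lfloor n/2\rfloor$, and substitute $a(1+y)$ for $a$, where $y\in\mathfrak l^{n-m}$. As $y^2\equiv0\pmod{\mathfrak l^n}$, this multiplies the summand by $\theta(y(a-ca^{-1}))$. Averaging over $y$ leaves only those $a$ with $a^2\equiv c\pmod{\mathfrak l^m}$. They occupy at most two unit classes modulo $\mathfrak l^m$, so
$$
|\mathbb E\,\theta(a+ca^{-1})|\le4\ell^{-m}\le4Q^{-1/3}.
$$
By (2) and (3), the second term contributes $O(Q^{-1/3}(Qt)^{5/4})$.

Take $t=Q^{-3/4}$. The two errors are $O(Q^{-1/16})$ and $O(Q^{-1/48})$, and $\kappa(|\beta|t)\to1$. This proves (5).

**Conclusion.** A form is determined by its coefficients $c_\beta$, so finitely many of the functionals $\eta\mapsto c_\beta$ form a basis of $V(\Gamma_N)^*$. By (5), the corresponding $A_\beta$ also form a basis when $\ell$ is large.

Suppose that $u(a/q)$ does not depend on $a$. For large $\ell$, (6) with $\xi=0$ shows that all these $A_\beta(\eta)$ vanish, so $\eta=0$. Hence no nonzero form in $V(\Gamma^i)\subset V(\Gamma_N)$ vanishes on all the cycles $\{\infty,a/q\}-\{\infty,a_1/q\}$. These cycles lie in $M_{n,\mathfrak l}$, so (F1) proves (a). ∎

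### Proof of (b)

This step is Kwon's. By (a), choose a principal prime $(\varpi_0)\nmid N$ such that $M_{n,(\varpi_0)}$ has finite index $I$. Let $B$ be the product of a set of representatives $b\in\mathcal O$ of $(\mathcal O/\varpi_0^n)^\times$.

Since $\varpi_0$ is coprime to $NB$, there are infinitely many primes $(\varpi)$ with $\varpi\equiv\varpi_0\pmod{NB}$. Each of them is coprime to every $b$. Lemma 2 gives $\{\infty,b/\varpi^n\}=\{\infty,b/\varpi_0^n\}$ on every component. Hence $M_{n,(\varpi)}\supset M_{n,(\varpi_0)}$. ∎
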